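\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{A finiteness theorem for monotone Lagrangian tori in $\R^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that monotone Lagrangian tori in $\R^6$ whose counts of Maslov
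index 2 discs are bounded by a given constant have only finitely many disc
potentials. The same holds if one bounds the number of classes with
non-zero count, or just the lengths of the edges of the Newton polygon.
All three statements fail in $\R^{2d}$ for every $d\ge 4$.
\end{abstract}

\maketitle

\section{Introduction}
The space $\R^6$ contains a large supply of monotone Lagrangian tori.
After the first exotic examples of Chekanov \cite{Chekanov}, an infinite
family was found by Auroux \cite{Auroux}. Further families come from
Vianna's tori in $\CP^2$ \cite{Vianna} and from the work of Brendel
\cite{Brendel}. The main invariant used to tell such tori apart,
going back to \cite{EP}, is the algebraic count $n(L,\beta)$ of
pseudo-holomorphic discs through a point of $L$ in a class
$\beta\in\pi_2(\R^6,L)=H_1(L)$ of Maslov index 2. These counts are the
coefficients of the {\em disc potential}
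$$W_L=\sum_{\mu(\beta)=2} n(L,\beta)\,z^\beta\in \Z[H_1(L)].$$
The classes with $n(L,\beta)\neq 0$ lie in the plane $\mu=2$, and their
convex hull is the {\em Newton polygon} of $L$. For instance, the $n$-th
torus of \cite{Auroux} has potential $z((1+x)^n+y)$. Its Newton polygon is
a triangle with an edge of lattice length $n$.

One would like to know which potentials can occur. In dimension four the
corresponding problem is accessible through positivity of intersections,
and Adaloglou and Hauber have announced that Vianna's list of monotone
tori in $\CP^2$ is complete \cite{AH}. That tool is not available in
dimension six. The classical restriction on a torus in $\R^6$ is that $W_L$
has no critical points. This leaves a great deal of room: it allows
$z(g(x)+y)$ for every Laurent polynomial $g$.

Our main result applies to all monotone tori in $\R^6$, with no assumption
of symmetry or of algebraic origin. It says that the features of Auroux's
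family (large counts, many classes, long edges) must all be present in
any infinite family of potentials.

\begin{theorem}\label{thm:main}
For any collection of monotone Lagrangian tori in $(\R^6,\omega_0)$, the
following conditions are equivalent:
\begin{enumerate}
\item[(a)] up to change of basis in $H_1(L)$, only finitely many disc
potentials occur;
\item[(b)] the counts $|n(L,\beta)|$ are uniformly bounded;
\item[(c)] the number of classes with $n(L,\beta)\neq 0$ is uniformly
bounded;
\item[(d)] the lattice lengths of the edges of the Newton polygons are
uniformly bounded.
\end{enumerate}
\end{theorem}

Six is the largest dimension in which such a statement can hold.

\begin{theorem}\label{thm:eight}
For each $d\ge 4$ there are infinitely many monotone Lagrangian tori in
$\R^{2d}$ with pairwise inequivalent potentials, each of which has exactly
$d+1$ classes with non-zero count. All these counts are $\pm1$, and all the
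edges of the Newton polytopes have length $1$.
\end{theorem}

To prove Theorem \ref{thm:main} we write $W_L=zf(x,y)$ and study the curve
$f=0$ over the integers. Floer theory provides two properties of this
curve. Its components are rational in every characteristic
(\S\ref{s:rational}), and its coordinates satisfy a relation in $K_2$
(\S\ref{s:symbol}). The central step (\S\ref{s:bounds}) is a reduction
modulo 2. Each edge of the Newton polygon gives a puncture of the curve,
defined over a finite field whose size is controlled by the length of the
edge, and the projective line has few points over small fields.

\begin{remark}\ %
\begin{enumerate}
\item The bounds on the polygon are explicit. If its edges have length at
most $\ell$, then its lattice perimeter $s$ and its area satisfy
$$s\le \ell^2\,4^{\ell+1},\qquad \area\le 7s^4.$$
An edge of length $\ell$ contains at least $\ell^{1/3}$ classes with
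non-zero count, and the absolute values of these counts add up to at least
$\exp(\ell^{1/6}/8)$.
\smallskip
\item In particular, in (b) and (c) it is enough to consider the classes
on the boundary of the Newton polygon.
\smallskip
\item Theorem \ref{thm:main} is about potentials, and makes no claim about
the number of Hamiltonian isotopy classes with a given potential. It also
stops short of listing the potentials that occur. We describe what is
missing in \S\ref{s:comments}, where we also discuss the origins of the
methods.
\end{enumerate}
\end{remark}

\section{Truncated Floer complexes and the mirror curve}\label{s:rational}

\subsection{The mirror curve}
Until the end of \S\ref{s:bounds}, $L\subset\R^6$ is a monotone Lagrangian
torus with a fixed orientation and spin structure. We rescale so that
Maslov index 2 classes have area 1. See \cite[\S3.1]{Auroux} for the
definition and the invariance properties of $n(L,\beta)$. Set $W=W_L$,
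$H=H_1(L)$ and $H_0=\ker\mu$.

If $k$ is a field and $\rho:H\to k^*$ is a critical point of $W$, then the
Floer homology of $L$ with the local system $\rho$ is non-zero
\cite{CO,BC}. Since $L$ is displaceable, $W$ has no critical points over
any field. In particular $W\ne0$, so $\mu(H)=2\Z$ and $H_0\simeq\Z^2$.
Choosing a basis of $H_0$ and a Maslov index 2 class, we write
$$W=z\,f(x,y),\qquad f\in\Z[x^{\pm1},y^{\pm1}].$$
Let $T=\Spec\Z[x^{\pm1},y^{\pm1}]$, and let $C\subset T$ be the
{\em mirror curve} $f=0$. A singular zero of $f$ would give a critical point
of $W$. Thus $f$ is non-zero modulo every prime, and $C$ is smooth over
$\Z$. Over any algebraically closed field, $f$ is therefore squarefree and
the irreducible components of $C$ are pairwise disjoint.

Let $P$ be the Newton polygon of $f$. Lengths always mean lattice lengths,
and a segment is regarded as having two edges, with opposite normals.

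\subsection{Floer complexes}\label{ss:floer}
We use the following standard facts from monotone Floer theory
\cite{Oh1,Oh2,FOOO}; see also \cite{CHL}. Let $L'$ be a Hamiltonian image
of $L$ which is transverse to $L$. The capped intersection points generate a
free module $CF(L,L')$ of finite rank over $\Z[H\times H]$. They carry
a degree and an action. The monomials $z^\beta$ and $z'^\beta$ act by
attaching a disc of class $\beta$ to $L$ and to $L'$ respectively. Both
lower the degree by $\mu(\beta)$ and the action by $\mu(\beta)/2$. The
Floer differential lowers the degree by 1, decreases the action, and
satisfies
\begin{equation}\label{eq:dsquare}
\partial^2=\pm(W-W'),
\end{equation}
where $W'=z'f'$ and $f'=f(x',y')$. Hamiltonian isotopies of $L'$ induce
chain homotopy equivalences. These maps and the homotopies increase the
action by an amount which tends to zero with the size of the isotopy.
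Finally, if $L'$ is the graph of the differential of a small Morse
function, then for suitable data the part of $\partial$ that counts strips
of small area is the Morse differential of $L$ with the local system
$\beta\mapsto z^\beta/z'^\beta$.

Set $u=z'/z$, and define
$$V=\{f=uf'\}\subset T\times T\times\mathbb{G}_m,\qquad
\Delta=\{x=x',\ y=y',\ u=1\}\subset V.$$
The scheme $V$ is smooth over $\Z$, because $C$ is, and $\Delta\simeq T$ has
codimension 2 in it. We have $\Z[H\times H]/(W-W')=\OO(V)[z^{\pm1}]$. So the
reduction of $CF(L,L')$ modulo $W-W'$ is a $\Z$-graded chain complex
$E(L')$ of $\OO(V)$-modules, filtered by action. It is free of finite rank in
each degree, and on its generators the action differs from half the degree
by a bounded amount. Since $L$ is displaceable, $E(L')$ is acyclic.
However, its truncations carry some information.

\begin{lemma}\label{l:diagonal}
The class of $\OO_\Delta$ in $K_0(V)$ is zero.
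\end{lemma}

\proof
For $c$ outside the action spectrum, let $E^{<c}\subset E=E(L')$ be the
subcomplex spanned by the generators of action less than $c$, and let
$E^{>c}=E/E^{<c}$. The complex $E^{>c}$ vanishes in low degrees and agrees
with $E$ in high degrees, so its total homology is finitely generated. As
$V$ is regular, we can set
$$\chi(L')=\sum_i(-1)^i[H_i(E^{>c})]\in K_0(V)/\Z[\OO_V].$$
Two truncations differ by a bounded complex of free modules of finite rank,
so $\chi(L')$ does not depend on $c$.

We claim that it does not depend on $L'$ either. Let $L_t$ be a generic
Hamiltonian isotopy, and fix a time $t_0$, at which transversality may fail.
The action spectrum of $(L,L_{t_0})$ is closed, and has measure zero by
Sard's theorem. Choose $c$ and $\delta>0$ so that $[c-\delta,c+\delta]$
misses this spectrum. By compactness it also misses the spectrum of
$(L,L_t)$ for $t$ near $t_0$. For transverse times $t,t'$ close enough to
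$t_0$, the continuation maps between $E(L_t)$ and $E(L_{t'})$ and the
corresponding homotopies raise the action by less than $\delta$. They
therefore preserve the subcomplexes $E^{<c}$, and
$\chi(L_t)=\chi(L_{t'})$. This proves the claim. Taking $L'$ disjoint from
$L$, we find that $\chi=0$.

Now let $L'$ be a small Morse perturbation of $L$. Normalize degree and
action so that the generators $z^{-j}p$, for $p$ a critical point, have
degree $\mathrm{ind}(p)+2j$ and action close to $j$. The graded pieces of
the filtration by $j$ are shifted copies of the twisted Morse complex.
The homology of that complex is the Koszul homology of the three elements
$x/x'-1$, $y/y'-1$, $u^{-1}-1$ of $\OO(V)$. These generate the ideal of
$\Delta$, which has depth 2. So the Koszul homology is $\OO_\Delta$ in
degree 0, and vanishes outside degrees 0 and 1.

Take $c=-1/2$. It follows that the homology of $E^{>c}$ lies in degrees
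$\ge0$, with $H_0=\OO_\Delta$, and that the homology of $E^{<c}$ lies in degrees
$\le-1$. Since $E$ is acyclic, $H_i(E^{>c})=H_{i-1}(E^{<c})=0$ for $i\ge1$.
Hence $[\OO_\Delta]$ is a multiple of $[\OO_V]$. It has rank zero, so it
vanishes.
\endproof

\begin{proposition}\label{p:rational}
Over an algebraically closed field $k$ of any characteristic, every
component of $C$ is a rational curve.
\end{proposition}

\proof
Let $\bar V\subset T\times T\times\PP^1$ be defined by the homogenization
of the equation $f=uf'$. This is the blowup of $T\times T$ along $C\times C$,
and it is smooth over $\Z$. The complement of $V$ consists of the divisors
$\{u=0\}=C\times T$ and $\{u=\infty\}=T\times C$, with inclusions $i_0$ and
$i_\infty$. By Lemma \ref{l:diagonal} and the localization sequence,
$$[\OO_\Delta]=i_{0*}a+i_{\infty*}b\in K_0(\bar V)$$
for some $a\in K_0(C\times T)$ and $b\in K_0(T\times C)$.

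The exceptional divisor $C\times C\times\PP^1$ is locally defined by $f$ or
$f'$, and its local equation is not a zero divisor on $\Delta$, on
$\{u=0\}$ or on $\{u=\infty\}$. Restricting to it and pushing forward along
$\PP^1$, we get
$$[\OO_{\Delta_C}]=a|_{C\times C}+b|_{C\times C},$$
where $\Delta_C\subset C\times C$ is the diagonal. We now take determinants.
Since $C$ is regular, $\Pic(C\times T)=\Pic(C)$. Thus
$\OO(\Delta_C)\simeq \mathcal{A}\boxtimes \mathcal{B}$ for some line
bundles $\mathcal{A},\mathcal{B}$ on $C$.

Let $C'$ be a component of $C$ over $k$. Restricting to $C'\times\{p\}$
shows that $\OO(p)\simeq \mathcal{A}|_{C'}$ for every $p\in C'(k)$. So on the
smooth completion of $C'$, every divisor of degree zero is equivalent to one
supported at the punctures. The group of $k$-points of the Jacobian is then
finitely generated. It is also divisible, hence trivial, and the genus is
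zero.
\endproof

\section{A relation in $K_2$}\label{s:symbol}

For a field $k$, the group $K_2(k)$ is generated by bimultiplicative
symbols $\{a,b\}$, with $a,b\in k^*$, subject to $\{a,1-a\}=0$. A discrete
valuation $\nu$ on $k$ determines the {\em tame symbol}, a homomorphism which
sends $\{a,b\}$ to the residue class of
$(-1)^{\nu(a)\nu(b)}a^{\nu(b)}b^{-\nu(a)}$; see \cite[III.6]{Weibel}.

\begin{proposition}\label{p:symbol}
For any basis of $H_0$ there are signs $\epsilon_1,\epsilon_2$ with the
following property. If $k$ is a field and $\rho=(x,y)\in (k^*)^2$ is a zero
of $f$, then $\{\epsilon_1x,\epsilon_2y\}$ equals $0$ or $\{-1,-1\}$ in
$K_2(k)$.
\end{proposition}

For the proof we view $\R^6$ as $T^*\R^3$, and consider the family of Floer
complexes of $L$ with the cotangent fibers. The parts of these complexes
with action near zero define a class in $K_2(k)$. We compute this class
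from the topology of $L$, and then show that it vanishes when $f(\rho)=0$.

\subsection{Floer complexes with cotangent fibers}\label{ss:family}
Let $\tilde L\to L$ be the infinite cyclic cover with fundamental group
$H_0$, and let $q:\tilde L\to\R^3$ be the projection to the base. The Liouville
form has a primitive $g:\tilde L\to\R$, which is proper. After a small
Hamiltonian perturbation of $L$, the projection $L\to\R^3$ has only generic
Lagrangian singularities \cite[\S21]{AGV}. It is then finite-to-one, and its
critical set has measure zero.

Call a point of $\tilde L$ {\em good} if it is a regular point of $q$ and no
other point has the same image under $(q,g)$. Almost every point is good.
Indeed, the critical values of $q$ have measure zero, and since $L$ is
embedded, the values of $g$ on two regular sheets agree only along a
hypersurface of $\R^3$. Adding a constant to $g$, we can therefore assume
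that 0 is a regular value, and that each component $\Lambda_j$ of the closed
surface $\Lambda=g^{-1}(0)$ contains a good point $p_j$. With its boundary
orientation, $\Lambda$ represents a generator of $H_2(\tilde L)\simeq\Z$.

Let $v\in\R^3$ be a regular value of $q$. The Floer complex of $L$ with
$T_v^*\R^3$, with coefficients in a local system on $\tilde L$, is
generated by $q^{-1}(v)$. With a suitable sign convention the action of a
generator is the value of $g$. The parity of its degree is its
intersection sign. The fiber bounds no discs, so \eqref{eq:dsquare} becomes
$\partial^2=\pm zf$.

Let $X\subset\R^3$ be a cube containing $q(\tilde L)$ in its interior.
Triangulate $X$, with ordered vertices that are regular values of $q$. We use
the usual construction of Floer complexes in families
(cf.\ \cite{Hutchings}). To a simplex $(v_0<\dots<v_i)$ it associates a map of
degree $i-1$ from the complex at $v_0$ to the complex at $v_i$. This map
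counts continuation strips for the standard $(i-1)$-dimensional cube of
paths $v(s)$ from $v_0$ to $v_i$ in the simplex. The boundary conditions are
the moving torus $L-v(s)$ and the fixed fiber $T_0^*\R^3$. We take the almost
complex structures to be generic, close to the standard one, and standard at
infinity.

For a closed simplex $\sigma$, let $F(\sigma)$ be the total complex of this
system over $\sigma$. It has one copy of the complex at $v_0$, shifted by
$i$, for each face $(v_0<\dots<v_i)$ of $\sigma$. A disc bubble uses up at
least 2 in the index. So in moduli spaces of dimension at most 1, bubbling
occurs only on constant strips at the vertices, and the total
differential again has square $\pm zf$. For $\tau\subset\sigma$ we have
$F(\tau)\subset F(\sigma)$. This inclusion is a homotopy equivalence,
because the continuation maps along the edges are.

The fiber coordinates are bounded on $L$. By the energy identity, the
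action along any of these strips can therefore increase by at most
$\delta$, where $\delta$ is a fixed multiple of the mesh of the
triangulation. We take the multiple large enough for this to hold also for
the strips that define the homotopy inverses of the edge maps and the
corresponding homotopies.

Next, we localize the strips whose ends have small action. Fix a metric on
$L$ and a small $r>0$, to be specified in Lemma \ref{l:degree}. Around each
$v\in X$ we can find an open set $U$ of diameter less than $r$ such that
$\Lambda\cap q^{-1}(\bar U)$ is contained in a disjoint union $O$ of convex
open balls of radius less than $r$, centered at the points of
$\Lambda\cap q^{-1}(v)$. Choose a finite cover of $X$ by such sets
$U_\alpha$, with corresponding $O_\alpha\subset\tilde L$. Once the mesh is small,
every simplex lies in some $U_\alpha$, and we set
$$O_\sigma=\bigcap_{\alpha:\ \sigma\subset U_\alpha}O_\alpha .$$
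This is a finite disjoint union of convex sets. We have $O_\tau\subset
O_\sigma$ for $\tau\subset\sigma$, and $O_\sigma=\emptyset$ for
$\sigma\subset\partial X$.

\begin{lemma}\label{l:local}
There is $\varepsilon\in(0,\frac14)$, which can be taken arbitrarily small,
such that the following holds when the mesh and the perturbations are small
enough. If one of the above strips over $\sigma$ has both ends in
$\{|g|<\varepsilon\}$, then its boundary path in $\tilde L$ lies in
$O_\sigma$.
\end{lemma}

\proof
Such a strip $w(s,t)$ has energy at most $2\varepsilon+\delta$. By the mean
value inequality, $\sup|dw|$ tends to zero together with $\varepsilon$, the
mesh and the perturbations. So the paths $w(s,\cdot)$ are uniformly short.
Let $b(s)\in\tilde L$ be the boundary path. Then $q(b(s))$ is close to
$v(s)\in\sigma$, and $g(b(s))$ is close to the action of $w(s,\cdot)$, which
is at most $\varepsilon+\delta$ in absolute value. If $\sigma\subset
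U_\alpha$, it follows that $b(s)$ is close to the compact subset
$\Lambda\cap q^{-1}(\bar U_\alpha)$ of $O_\alpha$. There are finitely many
$\alpha$, so the estimate is uniform.
\endproof

Fix such an $\varepsilon$, and define
$$\Gamma_\sigma=\{c\in(-\varepsilon,\varepsilon)\ |\ |g-c|>\delta
\text{ on } q^{-1}(\sigma)\}.$$
We have $\Gamma_\sigma\subset\Gamma_\tau$ for $\tau\subset\sigma$. The values
of $g$ over any point of $X$ form a discrete set, so by compactness all the
$\Gamma_\sigma$ are non-empty once the mesh is small enough. For
$c\in\Gamma_\sigma$, none of our strips goes from action below $c$ to action
above $c$. Thus for $c\le c'$ in $\Gamma_\sigma$, the generators with
$c<g<c'$ span a subquotient $F(\sigma;c,c')$ of $F(\sigma)$.

For a space $O$, consider the additive category whose objects are finite
formal sums of points of $O$, and whose morphisms are integer combinations of
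homotopy classes of paths. Let $\mathcal{C}(O)$ be the category of bounded
complexes in it. By Lemma \ref{l:local}, recording the boundary paths of strips
makes $F(\sigma;c,c')$ an object of $\mathcal{C}(O_\sigma)$. Its differential
squares to zero, since there is not enough energy for a disc bubble.
Moreover, $F(\tau;c,c')\to F(\sigma;c,c')$ is a homotopy equivalence in
$\mathcal{C}(O_\sigma)$ for $\tau\subset\sigma$.

\subsection{The $K$-theory class of the family}
Let $\KK(O)$ be the Waldhausen $K$-theory spectrum of $\mathcal{C}(O)$, with
degreewise split injections as cofibrations and homotopy equivalences as
weak equivalences \cite{Waldhausen}. Recall that
$\Omega^\infty\Sigma\KK(O)=|wS_\bullet\mathcal{C}(O)|$, where $wS_n$ is the
category of $n$-step filtered objects with chosen subquotients, and of weak
equivalences between them. For a point we get the spectrum $\KK(\Z)$.

We need the assembly map \cite{Loday,WW}. This is a natural map
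$\bA(O)\to\KK(O)$, where $\bA(O)\simeq O_+\wedge\KK(\Z)$, which is an
equivalence when $O$ is contractible. Both sides take finite disjoint
unions to products, so it is also an equivalence for each $O_\sigma$.

For a subcomplex $Y\subset X$, let $G_n(Y)$ be the set of tuples
$(\tau;c_0\le\dots\le c_n)$, with $\tau$ a simplex of $Y$ and
$c_i\in\Gamma_\tau$. We order it by inclusion of $\tau$, keeping the $c_i$
fixed. Let $G(Y)$ be the realization of the simplicial category
$G_\bullet(Y)$. Forgetting the $c_i$ gives a map from $G(Y)$ to the
barycentric subdivision of $Y$. Its fiber over a chain
$\tau_0\subset\dots\subset\tau_m$ is the nerve of the non-empty totally
ordered set $\Gamma_{\tau_m}$. Hence $G(Y)\to Y$ is a homotopy equivalence.

The formula
\begin{equation}\label{eq:S}
(\tau;c_0\le\dots\le c_n)\longmapsto \bigl(F(\tau;c_i,c_j)\bigr)_{i\le j}
\end{equation}
defines simplicial functors $G_\bullet(\sigma)\to
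wS_\bullet\mathcal{C}(O_\sigma)$. They are natural in $\sigma$, and zero for
$\sigma\subset\partial X$. Taking the homotopy colimit over the faces of $X$,
we obtain
$$\Sigma^\infty(X/\partial X)\longrightarrow
\hocolim_\sigma\Sigma\KK(O_\sigma)\simeq
\hocolim_\sigma\Sigma\bA(O_\sigma)\longrightarrow\Sigma\bA(\tilde L).$$
Since $X/\partial X=S^3$, this is an element $\theta\in\pi_2\bA(\tilde L)$.

\begin{lemma}\label{l:degree}
If $r$ and $\varepsilon$ are small enough, the Euler characteristic
$\KK(\Z)\to H\Z$ sends $\theta$ to a generator of $H_2(\tilde L)$.
\end{lemma}

\proof
Choose positively oriented coordinates $(\xi,g)\in\R^2\times\R$ on $\tilde L$
centered at the good point $p_j$, and use $q$ to transfer them to $\R^3$.
For small $\eta>0$, the set $N=\{|g|<\eta\}$ is a collar of $\Lambda$, and
over a neighborhood of the box $\{|\xi|\le\eta,\ |g|\le\eta\}\subset\R^3$
it has only the sheet through $p_j$. Take $r,\varepsilon\ll\eta$. Then all the
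$O_\sigma$ lie in $N$, so the homology class in question comes from a class
$\sum m_j[\Lambda_j]\in H_2(N)$.

The integer $m_j$ is the image of this class in
$H_2(N,N\setminus\gamma)$, where $\gamma$ is the arc $\{\xi=0\}$. Only the
simplices with $O_\sigma\cap\gamma\neq\emptyset$ contribute, and these are
within $O(r)$ of $q(p_j)$. So we can restrict to the union $D$ of the
simplices that meet the box.

Over $D$, each $O_\sigma$ is empty or convex, and it lies in the
$O(r)$-neighborhood $\hat O_\sigma$ of the convex hull of $\sigma$ in the
coordinates $(\xi,g)$. The Euler characteristics of the complexes
$F(\tau;c_{i-1},c_i)$ define a map $\chi:G(D)\to B\Z$. The sets
$\hat O_\sigma$ are contractible. Hence our maps $G(\sigma)\to
B\Z\wedge\hat O_{\sigma+}$ are homotopic to the product of $\chi$ with the
projection $G(\sigma)\to\sigma$, coherently in $\sigma$ and relative to the
simplices with $O_\sigma=\emptyset$. It follows that $m_j$ is obtained by
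evaluating on $D$ the cup product of the Thom class of $\{\xi=0\}$ with
$$[\chi]\in H^1\bigl(D,\{|g|\ge\eta/2\}\bigr).$$

Consider the 0-cochain on $G(D)$ whose value at $(\tau;c)$ is
$(-1)^{\deg p_j}$ if $g<c$ on $\tau$, and zero otherwise. Its coboundary is
$\chi$. It equals $(-1)^{\deg p_j}$ where $g\le-\eta/2$, and zero where
$g\ge\eta/2$. Thus, up to a universal sign, $[\chi]$ is $(-1)^{\deg p_j}$
times the Thom class of $\{g=0\}$, and $m_j$ is the product of
$(-1)^{\deg p_j}$ with the sign of the Jacobian of $q$ at $p_j$. The
parity of the degree is the intersection sign, so this product does not
depend on $j$. The class is therefore $\pm[\Lambda]$.
\endproof

\proof[Proof of Proposition \ref{p:symbol}]
The space $\tilde L$ has the homotopy type of a 2-torus, so
$$\pi_2\bA(\tilde L)\simeq \Z\oplus K_1(\Z)^{2}\oplus K_2(\Z).$$
Under assembly the generators of these summands map to the symbols
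$\{x,y\}$, $\{x,-1\}$, $\{-1,y\}$ and $\{-1,-1\}$ in
$K_2(\Z[x^{\pm1},y^{\pm1}])$ \cite{Loday}. The last three have order 2. By
Lemma \ref{l:degree}, the image of $\theta$ therefore has the form
\begin{equation}\label{eq:theta}
\pm\{\epsilon_1x,\epsilon_2y\}+m\{-1,-1\}.
\end{equation}
We must show that it vanishes when specialized at a zero $\rho$ of $f$.

Let $\mathcal{D}$ be the category of complexes of $k$-vector spaces, possibly
unbounded, with finite-dimensional total homology. Its $K$-theory is that
of $k$. By naturality of assembly, the specialization of \eqref{eq:theta} is
represented by the map
$$G(X)/G(\partial X)\to|wS_\bullet\mathcal{D}|$$
given by \eqref{eq:S} with coefficients in $\rho$.

Since $f(\rho)=0$, the whole of $F(\tau)$ is a chain complex with these
coefficients. It is acyclic, because face inclusions are homotopy
equivalences and $F(\tau)=0$ on $\partial X$. For $c\in\Gamma_\tau$, the
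subcomplex $F(\tau;-\infty,c)$ is finite-dimensional in each degree, zero
in high degrees, and equal to $F(\tau)$ in low degrees. So it belongs to
$\mathcal{D}$. Adjoining $c_{-1}=-\infty$ in \eqref{eq:S} now lifts our map to
the simplicial path space $|wS_{\bullet+1}\mathcal{D}|$, and the lift still
sends $G(\partial X)$ to the base point. The path space is contractible
\cite[\S1.5]{Waldhausen}, so the map is null-homotopic.
\endproof

\subsection{Edges and vertices}
Given an edge $e$ of $P$, we can choose the basis so that
\begin{equation}\label{eq:edge}
f=f_e(x)+y\,(\cdots),
\end{equation}
where the second term involves only positive powers of $y$, and $f_e$ is a
polynomial with $f_e(0)\neq0$ whose degree is the length of $e$. The
punctures of the curve $f=0$ {\em belonging to $e$} are its branches at the
points $(\zeta,0)$ with $f_e(\zeta)=0$. The multiplicity of the root $\zeta$
is the sum of the vanishing orders of $y$ on the branches at $(\zeta,0)$.
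Each puncture belongs to exactly one edge.

\begin{corollary}\label{c:edge}
After replacing $x$ by $-x$ if necessary, every root of $f_e$ is a root of
unity whose order divides its multiplicity.
\end{corollary}

\proof
A branch at $(\zeta,0)$ is a zero of $f$ over $\C((t))$, with $y=t^d$ and
$x=\zeta+O(t)$. Applying the tame symbol to Proposition \ref{p:symbol} gives
$(\epsilon_1\zeta)^d=1$.
\endproof

\begin{corollary}\label{c:vertex}
The coefficients of $f$ at the vertices of $P$ are $\pm1$.
\end{corollary}

\proof
By Corollary \ref{c:edge}, the vertex coefficients all have the same absolute
value, and this number divides every coefficient on the boundary of $P$.
Suppose that it is divisible by a prime $p$. Since $f\not\equiv0$ modulo $p$, the
polygon $P$ is two-dimensional, and the Newton polygon of $f$ modulo $p$
lies in its interior. Let $m_0$ be a vertex of the latter polygon.

Write $f=\sum a_mx^{m_1}y^{m_2}$, let $\nu$ be the $p$-adic valuation, and
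consider the function $\min_m(\nu(a_m)+\langle m,\xi\rangle)$ of $\xi\in\R^2$.
The region where $m_0$ achieves the minimum has non-empty interior. It is
bounded, because $m_0$ is interior to $P$. So the corner locus of this
function contains a segment that does not lie on a line through the origin.

Extend $\nu$ to an algebraically closed field $k$ with value group $\R$. By
Kapranov's theorem \cite{EKL}, each point of the corner locus equals
$(\nu(x),\nu(y))$ for some zero of $f$ over $k$. The formula
$\{a,b\}\mapsto\nu(a)\wedge\nu(b)$ defines a homomorphism
$K_2(k)\to\Lambda^2_\Q\R$, since $\nu(a)$ and $\nu(1-a)$ are equal unless one
of them is zero. Thus Proposition \ref{p:symbol} shows that $\nu(x)$ and
$\nu(y)$ are linearly dependent over $\Q$. The corner locus is then covered by
countably many lines through the origin, a contradiction.
\endproof

If $P$ is a point, then $f$ is a monomial with coefficient $\pm1$. If $P$ is
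a segment, then $f=f_e$ has simple roots, so $f=\pm1\pm x$ in a suitable
basis. From now on we assume that $P$ is two-dimensional.

\section{Bounding the Newton polygon}\label{s:bounds}
We bound in turn the edges, the perimeter and the area of $P$. We then show
that $P$ determines $f$ up to finitely many choices.

\subsection{The edges}
\begin{lemma}\label{l:length}
Let $e$ be an edge of length $\ell$. Suppose that $f_e$ has $N$ non-zero
coefficients, and let $M$ be the logarithm of the sum of their absolute
values. Then $\ell\le N^3$ and $\ell\le(8M)^6$.
\end{lemma}

\proof
We choose the sign of $x$ as in Corollary \ref{c:edge}. By the Vandermonde
determinant, a non-zero root of a polynomial with $N$ terms has multiplicity
less than $N$. The roots of $f_e$ then have order less than $N$, so there are
at most $N^2$ of them. This gives $\ell\le N^3$.

For the second bound, let $J$ be the largest order of a root. Since $f_e$ is
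a product of cyclotomic polynomials up to sign,
$$f_e=\pm\prod_{j=1}^J(1-x^j)^{b_j},\qquad b_j\in\Z .$$
Here $b_J$ is the multiplicity of the roots of order $J$, so $b_J\ge J$. On
the unit circle we have the Fourier expansion
$$\log|f_e(e^{i\phi})|=-\sum_{n\ge1}c_n\cos n\phi,\qquad
nc_n=\sum_{j|n}jb_j .$$
This function has mean zero and is bounded above by $M$. So its absolute value
has mean at most $2M$, and $|c_n|\le4M$. M\"obius inversion gives
$$|b_j|\le4M\sum_{n|j}\frac nj\le 8M\sqrt j .$$
Taking $j=J$ we find $\sqrt J\le8M$. Therefore
$\ell=\sum jb_j\le8MJ^{5/2}\le(8M)^6$.
\endproof

\subsection{Reduction modulo 2}
\begin{lemma}\label{l:perimeter}
If all the edges of $P$ have length at most $\ell$, then the perimeter of
$P$ is at most $\ell^2\,4^{\ell+1}$.
\end{lemma}

\proof
By Corollary \ref{c:vertex}, the reduction of $f$ modulo 2 still has Newton
polygon $P$. Let $C_1,\dots,C_n$ be the components of $C$ over $\bar\F_2$, and
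let $P_1,\dots,P_n$ be their Newton polygons. Then $P$ is the Minkowski sum of
the $P_i$. So for any given inner normal, the lengths of the corresponding
edges of the $P_i$ add up to at most $\ell$.

We first show that each $P_i$ has fewer than $2^{\ell+1}$ edges. Suppose that
$C_i$ has $m$ Galois conjugates, so that it is defined over $\F_{2^m}$. The
conjugates have the same Newton polygon, and hence the edges of $P_i$ have
length at most $\ell/m$. By Proposition \ref{p:rational}, the smooth
completion of $C_i$ has genus zero. The ground field is finite, so the
completion is isomorphic to $\PP^1$ over $\F_{2^m}$. The punctures belonging
to an edge of $P_i$ form a non-empty Galois-invariant set with at most
$\ell/m$ elements. Each of them is therefore defined over $\F_{2^j}$ for
some $j\le\ell$. The projective line has at most
$1+\sum_{j=1}^\ell2^j<2^{\ell+1}$ such points, and different edges have
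different punctures. This proves the assertion.

Next we bound $n$. Consider the closures of the $C_i$ in a smooth toric
surface whose fan refines the normal fan of $P$. They avoid the torus fixed
points, and meet only the boundary divisors that correspond to their edges.
Suppose that $P_1$ and $P_i$ have no edge normal in common. Then the two
closures do not meet on the boundary. Their intersection number is the mixed
area of $P_1$ and $P_i$, which is positive since these are not parallel
segments. So $C_1$ meets $C_i$ in the torus, contradicting the smoothness of
$C$.

Thus every $P_i$ shares an edge normal with $P_1$. Each normal is shared by
at most $\ell$ of the polygons, so $n\le\ell\,2^{\ell+1}$. It follows that $P$
has at most $\ell\,4^{\ell+1}$ edges.
\endproof

\subsection{The area}
We now work over $\C$. Since $C$ is smooth and rational, a large area forces
its closure to be very singular at the toric boundary. The next lemma limits
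these singularities. Let $s$ be the perimeter of $P$, so that $C$ has at most
$s$ punctures.

\begin{lemma}\label{l:contact}
In the coordinates \eqref{eq:edge}, let $x_1(y)\neq x_2(y)$ be two Puiseux
series solutions of $f=0$ which tend to the same root of $f_e$ as $y\to0$.
Then $\ord_y(x_1-x_2)\le12s^2$.
\end{lemma}

\proof
Set $D=y\,\frac{d}{dy}$ and $g_i=D\log x_i$. The $g_i$ tend to zero, and the
order that we need to bound is $\kappa=\ord_y h$, where $h=g_2-g_1$.

On the component of $C$ that contains the branch $x_i$, the series $g_i$ and
$Dg_i$ are expansions of the rational functions
$$\varphi_i=\frac{d\log x}{d\log y}\qquad\text{and}\qquad
\psi_i=\frac{d\varphi_i}{d\log y}.$$
The forms $d\log x$ and $d\log y$ are sections of the logarithmic canonical
bundle of a punctured $\PP^1$, which has degree less than $s$. Hence
$\deg\varphi_i\le s$. The function $\psi_i$ has poles only at the zeros of the
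section $d\log y$, and at a zero of order $m$ its pole has order at most
$2m+1$. Hence $\deg\psi_i\le3s$. In particular $\ord_y g_i\le s$ unless $g_i=0$.
If one of the $g_i$ is zero we are done, so assume that neither is.

The image of $(\varphi_i,\psi_i)$ is an irreducible plane curve on which the
first coordinate is not constant. Let $G(u,v)$ be a reduced equation of the
union of the two images. It has degree at most $6s$ in $u$ and at most $2s$ in
$v$, and both $g_i$ solve the differential equation
$$G(g_i,Dg_i)=0 .$$
Write $G_u$ and $G_v$ for the partial derivatives evaluated at $(g_1,Dg_1)$.
Since $G$ is reduced and $\varphi_1$ is not constant, $G_v$ is the expansion
of a non-zero rational function. The degree of this function is at most
$6s\cdot s+2s\cdot3s$. So $\ord_y G_v\le12s^2$.

Let $a=\ord_y g_1\in(0,s]$. Differentiating the equation for $g_1$ gives
$$G_u=-G_v\,\frac{D^2g_1}{Dg_1}=-(a+o(1))\,G_v .$$
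Also $Dh=(\kappa+o(1))\,h$. Subtracting the equations for $g_2$ and $g_1$, we
obtain
$$(\kappa-a+o(1))\,G_v\,h=G_uh+G_vDh=O(y^{2\kappa}).$$
Therefore either $\kappa=a\le s$, or $\kappa\le\ord_y G_v\le12s^2$.
\endproof

\begin{corollary}\label{c:area}
The area of $P$ is at most $7s^4$.
\end{corollary}

\proof
Let $\bar C$ be the closure of $C$ in a smooth toric surface whose fan
refines the normal fan of $P$. Then $\bar C^2=2\area(P)$, and the
anticanonical degree of $\bar C$ is $s$. Suppose that $\bar C$ has $n$
components. They are rational, so the adjunction formula reads
$$2\area(P)-s=-2n+2\sum_p\delta_p ,$$
where $\delta_p$ is the delta invariant of the singular point $p$. Each
singular point has the form $(\zeta,0)$ in the coordinates \eqref{eq:edge} of
some edge. If $x_1,\dots,x_m$ are the Puiseux solutions that tend to $\zeta$,
then $2\delta_p$ is at most the order of the discriminant, which is
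$\sum_{i\ne j}\ord_y(x_i-x_j)$. The multiplicities $m$ of all the roots of all
the edge polynomials add up to $s$. By Lemma \ref{l:contact},
$2\area(P)\le s+12s^4$.
\endproof

\subsection{The coefficients}
\begin{lemma}\label{l:rigid}
For a given polygon $P\subset\R^2$, only finitely many polynomials $f$ with
Newton polygon $P$ arise from monotone tori in $\R^6$.
\end{lemma}

\proof
We may fix the signs in Proposition \ref{p:symbol} and absorb them into $x$
and $y$. By Proposition \ref{p:rational}, each complex component of $C$ has a
birational parametrization
\begin{equation}\label{eq:param}
x=a\prod_j(t-t_j)^{m_j},\qquad y=b\prod_j(t-t_j)^{n_j},
\end{equation}
where the $t_j\in\C$ are the distinct punctures and $\sum m_j=\sum n_j=0$.
There are at most $s$ punctures. Each vector $(m_j,n_j)$ is a primitive edge
normal of $P$ multiplied by a positive integer at most $s$. So there are
finitely many choices of exponents, and we fix one of them.

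By Proposition \ref{p:symbol} over $\C(t)$, the tame symbol $\tau_j$ of
$\{x,y\}$ at $t_j$ equals 1 for all $j$. These conditions define an algebraic
subset $Z$ of the space of parameters $(a,b,(t_j))$. Let $B$ be a smooth
connected curve mapping to $Z$, and view \eqref{eq:param} as a rational map
from $\PP^1\times B$ to $(\C^*)^2$. The pullback of $d\log x\wedge d\log y$ has
at most logarithmic poles along the disjoint sections $t=t_j$. Its residues
there are $\pm d\log\tau_j=0$. It is therefore a holomorphic 2-form on
$\PP^1\times B$, and so it vanishes. Thus the map has one-dimensional image,
and all the points of $B$ parametrize the same curve.

Since $Z$ has finitely many irreducible components, only finitely many curves
occur as components of $C$. The polynomial $f$ is squarefree, so these
curves and $P$ determine it up to a scalar. Corollary \ref{c:vertex} fixes
the scalar up to sign.
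\endproof

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:eight}}

\proof[Proof of Theorem \ref{thm:main}]
Condition (a) clearly implies (b) and (c). By Lemma \ref{l:length}, (c) implies
(d). If all the counts are at most $N$ in absolute value, the same lemma shows
that the length of any edge satisfies
$$\ell\le\bigl(8\log((\ell+1)N)\bigr)^6 .$$
This bounds $\ell$, so (b) also implies (d).

Assume (d). We saw at the end of \S\ref{s:symbol} that points and segments
account for finitely many potentials. The other Newton polygons have bounded
perimeter by Lemma \ref{l:perimeter}, and hence bounded area by Corollary
\ref{c:area}. There are finitely many two-dimensional lattice polygons of
bounded area up to the action of $GL_2(\Z)\ltimes\Z^2$ \cite{LZ}. This group
acts by changing the basis of $H_0$ and the choice of the Maslov index 2
class $z$. Lemma \ref{l:rigid} now gives (a).
\endproof

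\proof[Proof of Theorem \ref{thm:eight}]
We start from a well-known torus in $T^*S^3$ (see e.g.\ \cite{CPU}). The
quadric $Q=\{u_1v_1+u_2v_2=1\}\subset\C^4$, with the standard K\"ahler form, is
$SO(4)$-equivariantly symplectomorphic to $T^*S^3$. The maximal torus $T^2$
acts with weights $(1,-1)$ on each pair $(u_i,v_i)$. Set $w=u_1v_1$, and let
$$K=\{|u_1|=|v_1|,\ |u_2|=|v_2|,\ |w|=2\}\subset Q .$$
This is a Lagrangian torus, being the preimage of a circle in the reduced
space. The Liouville form vanishes on the $T^2$-orbits in $K$. The holomorphic
volume form $dw\wedge d\log u_1\wedge d\log u_2$ shows that the Maslov index
is twice the winding number of $w$. Hence area and Maslov index are
proportional.

A holomorphic disc of Maslov index 2 is mapped by $w$ isomorphically onto
$\{|w|\le2\}$. We apply the lifting argument of \cite[Lemma 7]{Auroux} to each
of the equations $u_1v_1=w$ and $u_2v_2=1-w$. It shows that there are exactly
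four such discs through each point of $K$, all regular. They correspond to the
choice of which of $u_1,v_1$ vanishes over $w=0$, and which of $u_2,v_2$
vanishes over $w=1$. In particular $K$ is monotone. The four boundary classes
are
$$\beta,\quad\beta+e_1,\quad\beta+e_2,\quad\beta+e_1+e_2,$$
where $e_1,e_2$ are the orbits of the two circle factors. These classes
generate $H_1(K)$.

For $n\ge1$, the diagonal subgroup $\Z/n\subset T^2$ acts freely on $Q$. The
quotient is $T^*M_n$, where $M_n$ is a lens space. The image $K_n$ of $K$ is a
monotone torus, and $H_1(K_n)$ is obtained from $H_1(K)$ by adjoining
$(e_1+e_2)/n$. Discs lift to the cover, so $K_n$ has the same four classes,
each with count $\pm1$. They now generate a subgroup of index $n$, while
$e_1$ and $e_2$ remain primitive.

Since $M_n$ is parallelizable, the Gromov--Lees theorem gives a Lagrangian
immersion of $M_n$ into $\C^3$. Taking as an extra real coordinate a function
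that separates the double points, we get an isotropic embedding into $\C^4$
with trivial symplectic normal bundle. Thus for $d\ge4$, a neighborhood of
$M_n\times\{0\}$ in $T^*M_n\times\C^{d-3}$ embeds symplectically into $\R^{2d}$.

Let $L_n$ be the monotone product of $K_n$ with $d-3$ circles, shrunk by the
Liouville flow so that it lies very close to $M_n\times\{0\}$. It has $d+1$
classes with non-zero count, and these generate a subgroup of index $n$ in
$H_1(L_n)$. Since this index is finite, $L_n$ is also monotone in $\R^{2d}$.
Fix almost complex structures on the two ambient manifolds which agree on
the neighborhood. When $L_n$ is small enough, the monotonicity lemma confines
its Maslov index 2 discs to that neighborhood, so the counts in $\R^{2d}$ are
the same. The Newton polytope is an iterated pyramid over a parallelogram,
and its edges are primitive. The index $n$ distinguishes the potentials.
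\endproof

\section{Comments on the argument}\label{s:comments}

The two inputs from Floer theory have precedents in other settings. The
interpretation of \eqref{eq:dsquare} as a matrix factorization is developed in
\cite{CHL}. Proposition \ref{p:rational} is a decomposition of the diagonal in
the style of Bloch and Srinivas \cite{BS}. The idea of looking at the class
of the diagonal in $K_0$ was suggested by Efimov's finiteness obstruction for
dg categories.

The family of truncated complexes in \S\ref{ss:family} is a version of the
sheaf that Viterbo associates to an exact Lagrangian \cite{Viterbo}. The class
$\theta$ is modelled on Beilinson's $K$-theoretic characteristic cycle
\cite{Beilinson} and on the index theorem of Dwyer, Weiss and Williams
\cite{DWW}. Relations in $K_2$ are familiar for Lagrangians in cluster
varieties \cite{GK} and for $A$-polynomials of knots. Corollaries
\ref{c:edge} and \ref{c:vertex} are analogues of results on $A$-polynomials in
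\cite{CCGLS} and \cite{CL}. The use of the logarithmic 2-form in Lemma
\ref{l:rigid} is standard in the enumerative geometry of toric surfaces;
compare \cite{GPS}.

Mirror symmetry suggests a more precise answer than Theorem \ref{thm:main}. One
might expect $f$ to be obtained from a monomial by a sequence of mutations,
that is, to be 0-mutable in the sense of Corti, Filip and Petracci \cite{CFP}.
We have not proved this, and Propositions \ref{p:rational} and \ref{p:symbol}
are not sufficient for it. For example, $f=y+(1-x^2)^2$ defines a smooth
rational curve over every field, and on this curve
$\{x,-y\}=\{x^2,1-x^2\}=0$. However, its longest edge has two distinct roots,
whereas the edge polynomials produced by mutations are powers of a single
binomial. We do not know whether $zf$ is the potential of a monotone torus in
$\R^6$.

\end{document}
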